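\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}

\begin{document}
\title[Exact asymptotics of pulsating travelling waves]{Exact asymptotics of pulsating travelling waves for periodic branching Brownian motion without logarithmic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only a finite offspring mean, we find an exact asymptotic equivalent for every pulsating travelling wave of the F-KPP equation attached to branching Brownian motion in a periodic environment. The equivalent is a periodic eigenfunction times the solution of an autonomous ordinary differential equation built from the principal eigenvalue. Above the minimal speed this equation is solved by a quadrature. At the minimal speed it is a homogeneous F-KPP wave equation, and we determine exactly when its tail is given by a closed formula of Liouville--Green type. The results hold in every dimension and direction, and the offspring law may depend on the position. They extend the one-dimensional asymptotics of Ren, Song and Yang, and show that the moment conditions of those authors are necessary for their formulas.
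\end{abstract}
\maketitle

\section{Introduction}

Ever since McKean \cite{Mc}, branching Brownian motion has been used to study the equation of Fisher \cite{Fish} and Kolmogorov, Petrovskii and Piskounov \cite{KPP} (the F-KPP equation). In a homogeneous medium, Harris \cite{Harris} and Kyprianou \cite{Ky} obtained in this way the existence, the uniqueness and the tail of travelling waves. Ren, Song and Yang \cite{RSYa,RSYb} did the same for a periodic branching rate on the line, under logarithmic moment conditions on the offspring law. Our purpose is to compute the tail when these conditions are dropped.

We work with the following model. Let $d\ge1$ and $\T=\R^d/\Z^d$. Functions on $\T$ are identified with periodic functions on $\R^d$, and $\langle f\rangle=\int_\T f(y)\dd y$. Particles perform independent standard Brownian motions in $\R^d$. A particle at $y$ branches at rate $\mathbf g(y)\ge0$ and is then replaced by $1+L_y$ particles, where $L_y\in\{0,1,2,\dots\}$. We assume throughout that $\mathbf g(y)$, the probabilities $\mathbf P(L_y=k)$ and the mean $m(y)=\mathbf EL_y<\infty$ are continuous functions on $\T$, and that $\mathbf gm\not\equiv0$. We write $\{X_v(t):v\in N_t\}$ for the positions of the particles at time $t$, and $\P_y$ for the law of the process started from one particle at $y$.

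The corresponding F-KPP equation is
\begin{equation}\label{KPP}
\mathbf u_t=\tfrac12\Delta\mathbf u+\mathbf g(y)\big(\mathbf E\,\mathbf u^{1+L_y}-\mathbf u\big).
\end{equation}
In terms of $\mathbf w=1-\mathbf u$ it reads
\begin{equation}\label{KPPw}
\mathbf w_t=\tfrac12\Delta\mathbf w+q(y,\mathbf w)\mathbf w,
\qquad q(y,s)=\mathbf g(y)\sum_{k\ge1}\mathbf P(L_y\ge k)(1-s)^k .
\end{equation}
Fix a unit vector $\n$. A \emph{pulsating travelling wave} with speed $\nu>0$ is a continuous distributional solution $\mathbf u:\R\times\R^d\to[0,1]$ of \eqref{KPP} whose \emph{profile}
\[
U(x,y):=1-\mathbf u\Big(\frac{y\cdot\n-x}{\nu},\,y\Big),\qquad x\in\R,\ y\in\R^d,
\]
is periodic in $y$ and satisfies $U(-\infty,y)=1$ and $U(+\infty,y)=0$, uniformly in $y$. For $d=1$ this is the notion used in \cite{RSYb}. Negative speeds correspond to $\n=-1$, and the uniformity of the limits follows from Lemma \ref{l:harnack}(i) applied to $U$ and $1-U$.

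There is a minimal speed $\nu^*$. For $d=1$, a positive rate $\mathbf g\in C^1$ and a law $L$ not depending on $y$, Theorems 1.1 and 1.2 of \cite{RSYb} state that, as $x\to\infty$,
\begin{equation}\label{old}
U(x,y)\sim
\begin{cases}
\beta e^{-\lambda x}\psi_0(y)&\text{if $\nu>\nu^*$ and $\mathbf E(L\log^+L)<\infty$},\\
\beta xe^{-\lambda x}\psi_0(y)&\text{if $\nu=\nu^*$ and $\mathbf E(L(\log^+L)^2)<\infty$},
\end{cases}
\end{equation}
with $\lambda$ and $\psi_0$ as below. The same asymptotics had been proved analytically, in any dimension, by Hamel \cite{H08}, and uniqueness by Hamel and Roques \cite{HR}. These two papers need a reaction term of class $C^{1,\alpha}$ near $0$, which forces all logarithmic moments to be finite.

Without logarithmic moments one expects a slowly varying correction, as in the work of Biggins and Kyprianou \cite{BK} on the branching random walk. There, however, the correction is defined through the unknown solution itself. The closest explicit result that we know is that of Bouin and Henderson \cite[Theorem 1.1]{BH}. They treat the minimal wave of a homogeneous equation with a particular reaction term, for which $q(0)-q(s)$ is of order $|\log s|^{-\alpha}$. They find an equivalent of the wave for $\alpha\ge2$, and two terms of its logarithm for $\alpha<2$.

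To state our results we freeze the second argument of $q$. For $\mu\in\R$ and $s\in[0,1]$, let $\gamma(\mu,s)$ be the principal eigenvalue on $\T$ of
\[
\mathcal L_{\mu,s}=\tfrac12\Delta-\mu\,\n\cdot\nabla+\tfrac12\mu^2+q(\cdot,s),
\]
and let $\psi(\cdot,\mu,s)>0$ be its eigenfunction, with $\langle\psi\rangle=1$. Then
\[
\nu^*=\min_{\mu>0}\frac{\gamma(\mu,0)}{\mu},
\]
and the minimum is attained at a unique point $\lambda^*$. For $\nu\ge\nu^*$, let $\lambda_-(s)\le\lambda_+(s)$ be the roots of
\begin{equation}\label{disp}
\gamma(\mu,s)=\nu\mu .
\end{equation}
Put $\lambda=\lambda_-(0)$, $\psi_0=\psi(\cdot,\lambda,0)$ and $\delta(s)=\lambda^*-\lambda_-(s)$. Thus $\lambda=\lambda^*$ exactly when $\nu=\nu^*$. The function $\lambda_-$ comes from linear eigenvalue problems and makes no reference to the wave. It determines two decreasing functions of one variable. The first, $\Theta$, is given by
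\begin{equation}\label{Theta}
\int_{\Theta(x)}^{1/2}\frac{\mathrm ds}{s\,\lambda_-(s)}=x,\qquad x\ge0 .
\end{equation}
The second, $\Phi$, is the homogeneous F-KPP wave
\begin{equation}\label{Phi}
\begin{gathered}
\Phi''+2\lambda^*\Phi'+\lambda_-(\Phi)\big(2\lambda^*-\lambda_-(\Phi)\big)\Phi=0,\\
\Phi(-\infty)=1,\qquad\Phi(0)=\tfrac12,\qquad\Phi(+\infty)=0 .
\end{gathered}
\end{equation}
Section \ref{s:prelim} shows that all these objects are well defined. Our two main theorems identify the tail at every speed and for every offspring law.

\begin{thrm}\label{t:super}
Let $U$ be the profile of a pulsating travelling wave with speed $\nu>\nu^*$. For some $\beta>0$,
\[
U(x,y)\sim\beta\,\Theta(x)\psi_0(y)\quad\text{as $x\to\infty$, uniformly in $y$}.
\]
The function $e^{\lambda x}\Theta(x)$ is increasing. Its limit is finite if and only if
\[
\int_\T\mathbf g(y)\,\mathbf E(L_y\log^+L_y)\dd y<\infty .
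\]
\end{thrm}

\begin{thrm}\label{t:crit}
Let $U$ be the profile of a pulsating travelling wave with speed $\nu=\nu^*$. For some $\beta>0$,
\[
U(x,y)\sim\beta\,\Phi(x)\psi_0(y)\quad\text{as $x\to\infty$, uniformly in $y$}.
\]
The function $x^{-1}e^{\lambda^*x}\Phi(x)$ has a limit in $(0,\infty]$, which is finite if and only if
\[
\int_\T\mathbf g(y)\,\mathbf E\big(L_y(\log^+L_y)^2\big)\dd y<\infty .
\]
\end{thrm}

For $\nu>\nu^*$ the ratio $\Phi/\Theta$ has a positive finite limit, so the equivalent $\beta\Phi\psi_0$ is valid at all speeds. For $\nu=\nu^*$ this ratio tends to infinity and is $O(x)$; see Lemma \ref{l:Phi}. In a homogeneous medium with $\nu=\nu^*$, \eqref{Phi} is the original wave equation. Theorem \ref{t:crit} therefore reduces the periodic problem to a homogeneous one. The next theorem gives a closed formula for the latter, together with its exact range of validity. Since $\Phi'/\Phi\to-\lambda$, knowing $\Phi^{-1}$ up to $o(1)$ amounts to knowing an equivalent of $\Phi$.

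\begin{thrm}\label{t:closed}
Let $\nu=\nu^*$ and put
\[
\kappa(t)=\Big(\delta(e^{-\lambda^*t})^2+\frac1{4t^2}\Big)^{1/2}.
\]
Fix $t_0>0$ with $\kappa(t_0)<\lambda^*$, and define $\Lambda$ on $[0,\infty)$ by $\Lambda\big(\int_{t_0}^t\kappa\big)=\log(t\kappa(t))$. There is a constant $b$ such that
\begin{equation}\label{closed}
\Phi^{-1}(e^{-\lambda^*t})=\int_{t_0}^t\frac{\lambda^*\dd t'}{\lambda^*-\kappa(t')}-\frac{\log\kappa(t)}{2\lambda^*}+b+o(1)\quad\text{as }t\to\infty
\end{equation}
if and only if
\begin{equation}\label{R}
\int_0^1\!\int_0^\infty\big(\Lambda(\tau+h)-\Lambda(\tau)\big)^2\dd\tau\dd h<\infty .
\end{equation}
\end{thrm}

Condition \eqref{R} fails for some lacunary offspring laws (Remark \ref{r:lac}). It holds for the laws in the next corollary, where the equivalents become elementary. Write $x^{[c]}=x^c/c$ for $c>0$ and $x^{[0]}=\log x$.

\begin{cor}\label{c:ex}
Suppose that the law of $L_y=L$ does not depend on $y$ and that, for some $a,\alpha>0$,
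\[
\mathbf E(L;L>n)=a(\log n)^{-\alpha}+O\big((\log n)^{-\alpha-1}\big).
\]
Put $\varphi_0=\psi(\cdot,-\lambda,0)$ and $\bar g=\langle\mathbf g\psi_0\varphi_0\rangle/\langle\psi_0\varphi_0\rangle$. Then every profile satisfies $U(x,y)\sim\beta M(x)e^{-\lambda x}\psi_0(y)$ for some $\beta>0$, uniformly in $y$, where $M$ is as follows.

$\mathrm{(i)}$ If $\nu>\nu^*$, then $M=1$ for $\alpha>1$, while for $\alpha\le1$
\[
M(x)=\exp\Big\{\sum_{1\le k\le1/\alpha}c_kx^{[1-k\alpha]}\Big\},\qquad
c_1=\frac{a\bar g}{\lambda^\alpha(\nu-\gamma_\mu(\lambda,0))}.
\]

$\mathrm{(ii)}$ If $\nu=\nu^*$, put $B=2a\bar g/\big((\lambda^*)^\alpha\gamma_{\mu\mu}(\lambda^*,0)\big)$. Then $M(x)=x$ for $\alpha>2$, and $M(x)=x^{1/2+\sqrt{1/4+B}}$ for $\alpha=2$, while for $\alpha<2$
\[
M(x)=x^{\alpha/4}\exp\Big\{\sum_{1\le k\le2/\alpha}c_kx^{[1-k\alpha/2]}\Big\},\qquad c_1=\sqrt B .
\]
In both cases the constants $c_k$ are obtained from the Taylor coefficients of the principal eigenvalue by reversion of power series.
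\end{cor}

The proof of (ii) also applies to the equation of \cite{BH}. It supplies the lower order terms whose presence is anticipated after Theorem 1.1 of that paper.

As in \cite{RSYb}, the asymptotics lead to uniqueness and to a probabilistic representation. The limits of the additive and derivative martingales vanish when the moment conditions in \eqref{old} fail (see \cite[Theorems 1.1 and 1.2]{RSYa}, and \cite{YR} for the homogeneous derivative martingale). The function $\Phi$ provides an explicit replacement for their weights.

\begin{thrm}\label{t:uniq}
No pulsating travelling wave has speed $\nu\in(0,\nu^*)$. For each $\nu\ge\nu^*$ there is exactly one, up to time-shift. The limit
\[
Z=\lim_{t\to\infty}\sum_{v\in N_t}\Phi\big(X_v(t)\cdot\n+\nu t\big)\,\psi_0(X_v(t))
\]
exists in $(0,\infty)$, $\P_y$-almost surely, and the waves with speed $\nu$ are the functions $\mathbf u(t,y)=\E_y\exp\{-\beta e^{\lambda\nu t}Z\}$, $\beta>0$.
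\end{thrm}

\begin{remark}
Theorems \ref{t:super}--\ref{t:closed} and the first two assertions of Theorem \ref{t:uniq} use only the following properties of $q$:
\begin{equation}\label{H}
\begin{gathered}
q\text{ and }\partial_s(sq)\text{ are continuous on }\T\times[0,1],\qquad q(\cdot,1)=0,\\
q_s(\cdot,s)\le0\text{ and }q_s(\cdot,s)\not\equiv0\text{ for every }s\in(0,1].
\end{gathered}
\end{equation}
For the function $q$ in \eqref{KPPw}, the continuity follows from Dini's theorem. These results therefore hold for every $C^1$ KPP reaction term satisfying \eqref{H}, with the moment conditions replaced by the integral conditions in \eqref{moments}.

The finite mean cannot be dropped. If $\mathbf EL=\infty$ in the setting of \cite{RSYb}, then for a wave $\mathbf u$ the function $1-\mathbf u$ would be a supersolution of the homogeneous equation with rate $\min\mathbf g$ and law $L\wedge N$. The spreading speed \cite{AW} of that equation tends to infinity with $N$, so there is no wave.
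\end{remark}

The proof of \eqref{old} in \cite{RSYb} rests on the finiteness of the integral of $q(\cdot,0)-q(\cdot,\mathbf w)$ along a diffusion, and this is where the moment conditions enter. We argue differently. We test the equation against the adjoint eigenfunctions of the potential frozen at the current height of the wave. The errors are then controlled by the \emph{variation} of the potential, which is finite by monotonicity. This is the principle behind Levinson's theorem \cite{Lev} for linear differential systems. The main difficulty is the critical case, where the two rates $\lambda_\pm(s)$ merge as $s\to0$.

\section{Preliminaries}\label{s:prelim}

Constants $C$, and those implied by $O(\cdot)$, may depend on $q$, $\n$, $\nu$ and the wave. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. A function is called \emph{integrable} if it is absolutely integrable near $+\infty$. Put
\[
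\eps(s)=\langle q(\cdot,0)-q(\cdot,s)\rangle .
\]
By \eqref{H}, $\eps'(s)=\|q_s(\cdot,s)\|_{L^1}>0$ on $(0,1]$, and $s\eps'(s)\to0$ as $s\to0$. For $i=1,2$, the estimate $1-(1-s)^k\asymp\min\{1,ks\}$ gives
\[
\int_0^1\big(1-(1-s)^k\big)|\log s|^{i-1}\frac{\mathrm ds}s\asymp\log^i(k+1),\qquad k\ge1 .
\]
Summing over $k$ in \eqref{KPPw}, we obtain
\begin{equation}\label{moments}
\int_0^1\eps(s)|\log s|^{i-1}\frac{\mathrm ds}s<\infty
\iff\int_\T\mathbf g(y)\,\mathbf E\big(L_y(\log^+L_y)^i\big)\dd y<\infty .
\end{equation}

\subsection{The frozen eigenvalue problem}
Fix $\mathsf p>d+2$ and regard $\mathcal L_{\mu,s}$ as an operator from $W^{2,\mathsf p}(\T)$ to $L^{\mathsf p}(\T)$. By the Krein--Rutman theorem, its principal eigenvalue is algebraically simple and is the only eigenvalue with a positive eigenfunction. The formal adjoint is $\mathcal L_{-\mu,s}$. It has the same principal eigenvalue, with eigenfunction
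\[
\varphi(\cdot,\mu,s):=\psi(\cdot,-\mu,s).
\]
By the implicit function theorem, the eigenvalue and the normalized eigenfunctions depend analytically on $\mu$ and on the potential in $C(\T)$. Hence $\gamma,\psi,\varphi$ and all their $\mu$-derivatives are continuous on $\R\times[0,1]$ and continuously differentiable for $s>0$.

\begin{lemma}\label{l:eigen}
We have $\gamma\ge\frac12\mu^2+\langle q(\cdot,s)\rangle$ and $\gamma_{\mu\mu}>0$ on $\R\times[0,1]$. Uniformly for bounded $\mu$ and $s\in(0,1]$,
\[
-\gamma_s\asymp\eps'(s),\qquad|\gamma_{\mu s}|+\|\varphi_s\|_{L^1}+\|\varphi_{\mu s}\|_{L^1}\le C\eps'(s).
\]
\end{lemma}

\begin{proof}
The function $\chi=\log\psi$ satisfies $\frac12\Delta\chi+\frac12|\nabla\chi-\mu\n|^2+q=\gamma$. Integration over $\T$ gives the first inequality. The density $\psi\varphi$ is invariant for $\frac12\Delta+(\nabla\chi-\mu\n)\cdot\nabla$. Differentiating the equation and integrating against this density, we get
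\begin{equation}\label{gammader}
\gamma_{\mu\mu}=\frac{\langle|\n-\nabla\chi_\mu|^2\psi\varphi\rangle}{\langle\psi\varphi\rangle},\qquad
\gamma_s=\frac{\langle q_s\psi\varphi\rangle}{\langle\psi\varphi\rangle}.
\end{equation}
The first quantity is positive because $\langle\n-\nabla\chi_\mu\rangle=\n\ne0$. The second formula gives the bounds on $\gamma_s$ and $\gamma_{\mu s}$.

For $\varphi_s$ we use duality. The map $(v,c)\mapsto((\mathcal L_{\mu,s}-\gamma)v+c,\langle v\varphi\rangle)$ is an isomorphism from $W^{2,\mathsf p}\times\R$ onto $L^{\mathsf p}\times\R$. It depends analytically on $\mu$ and on the potential. Given $G\in L^\infty(\T)$, let $(v,c)$ be the preimage of $(G,0)$. Then $\|v\|_\infty+\|v_\mu\|_\infty\le C\|G\|_\infty$. Since $(\mathcal L_{-\mu,s}-\gamma)\varphi_s=(\gamma_s-q_s)\varphi$ and $\langle\varphi_s\rangle=0$, we have
\[
\langle G\varphi_s\rangle=-\langle q_sv\varphi\rangle,\qquad
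\langle G\varphi_{\mu s}\rangle=-\langle q_s(v\varphi)_\mu\rangle .
\]
Both are at most $C\|G\|_\infty\eps'(s)$ in absolute value.
\end{proof}

In particular $\gamma(\cdot,0)$ is positive, strictly convex and superlinear, so $\lambda^*$ exists and is unique. Let $\nu\ge\nu^*$. Unless $\nu=\nu^*$ and $s=0$, we have $\gamma(\lambda^*,s)<\nu\lambda^*$, and then \eqref{disp} has exactly two roots,
\[
0\le\lambda_-(s)<\lambda^*<\lambda_+(s)\le2\nu .
\]
In the remaining case $\lambda_\pm(0)=\lambda^*$ is a double root. The roots are continuous on $[0,1]$ and $C^1$ on $(0,1]$. Also $\lambda_-(s)>0$ for $s<1$, and $\lambda_-(1)=0$. We can factor
\begin{equation}\label{factor}
\gamma(\mu,s)-\nu\mu=(\mu-\lambda_-(s))(\mu-\lambda_+(s))D(\mu,s).
\end{equation}
Here $D$ is a second divided difference of $\gamma(\cdot,s)$, hence an average of $\frac12\gamma_{\mu\mu}$. Thus $D\asymp1$ and $|D_\mu|\le C$ on $[0,2\nu]\times[0,1]$. Put
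\[
\ell=\lambda_+-\lambda_-,\qquad\theta=\lambda_++\lambda_--2\lambda^* .
\]

\begin{lemma}\label{l:roots}
On $(0,1]$ we have $-\lambda_-'\asymp\lambda_+'\asymp\eps'/\ell$ and $|\theta'|+|(\delta^2)'|\le C\eps'$. If $\nu>\nu^*$, then $\ell\asymp1$ and $\lambda-\lambda_-\asymp\eps$. If $\nu=\nu^*$, then
\[
\delta\asymp\ell\asymp\sqrt\eps,\qquad|\theta|\le C\eps,\qquad|(\theta\delta)'|\le C\eps' .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{disp} and using \eqref{factor}, we get
\[
\lambda_\pm'=\mp\frac1\ell\,\frac{\gamma_s}{D}(\lambda_\pm,s).
\]
By Lemma \ref{l:eigen}, $-\gamma_s/D\asymp\eps'$, and the $\mu$-derivative of this quotient is $O(\eps')$. This gives the estimates for $\lambda_\pm'$ and $\theta'$. The one for $(\delta^2)'$ follows from $0\le\delta\le\ell$. We also get $(\ell^2)'\asymp\eps'$ and $\delta'\asymp\ell'$. The other claims follow by integration from $0$, since $\ell(0)=\delta(0)=\theta(0)=0$ when $\nu=\nu^*$.
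\end{proof}

\subsection{The effective wave}
Equation \eqref{Phi} can be written as
\[
\tfrac12\Phi''+\lambda^*\Phi'+G(\Phi)=0,\qquad G(s)=\tfrac s2\big((\lambda^*)^2-\delta(s)^2\big).
\]
By Lemma \ref{l:roots} and $s\eps'(s)\to0$, we have $G\in C^1[0,1]$. Moreover $G(0)=G(1)=0$, $G'(1)<0$, $0<G(s)\le G'(0)s$ on $(0,1)$, and $\lambda^*\ge\sqrt{2G'(0)}$. Under these conditions the classical theory \cite{KPP,AW} gives a unique solution $\Phi:\R\to(0,1)$ of \eqref{Phi}, and $\Phi'<0$. As in \cite[Section 2]{BH}, we study it through
\[
V(x)=e^{\lambda^*x}\Phi(x),\qquad\rho=V'/V=\lambda^*+\Phi'/\Phi .
\]

\begin{lemma}\label{l:Phi}
We have
\begin{equation}\label{ric}
\rho'=\delta(\Phi)^2-\rho^2,\qquad\delta(\Phi)\le\rho<\lambda^*,\qquad\rho(x)\ge\frac1{x+C}\quad(x\ge0).
\end{equation}
The function $\rho$ decreases to $\delta(0)$, so that $\Phi'/\Phi\to-\lambda$. If $\nu>\nu^*$, then $\Phi/\Theta$ has a limit in $(0,\infty)$. If $\nu=\nu^*$, then $\Phi/\Theta\to\infty$ and $\Phi/\Theta=O(x)$.
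\end{lemma}

\begin{proof}
We have $V''=\delta(\Phi)^2V$ and $V(-\infty)=0$. So $V$ is convex and increasing, and $V'(-\infty)=0$. Since $\delta(\Phi)$ is decreasing,
\[
V'(x)^2=\int_{-\infty}^x\delta(\Phi)^2\,(V^2)'\ge\delta(\Phi(x))^2V(x)^2 .
\]
Together with $(1/\rho)'\le1$, this gives \eqref{ric}. Hence $\rho$ decreases, and its equation identifies the limit.

By \eqref{Theta}, the derivative of $x-\Theta^{-1}(\Phi(x))$ is $(\rho-\delta(\Phi))/\lambda_-(\Phi)$. Now $\rho-\delta(\Phi)=-\rho'/(\rho+\delta(\Phi))$ and $\lambda^*-\rho\le\lambda_-(\Phi)\le\lambda^*$. Therefore
\[
\frac{-\rho'}{2\lambda^*\rho}\le\big(x-\Theta^{-1}(\Phi(x))\big)'\le\frac{-\rho'}{\rho(\lambda^*-\rho)} .
\]
If $\nu>\nu^*$, then $\rho\ge\delta(0)>0$, so $x-\Theta^{-1}(\Phi(x))$ converges. If $\nu=\nu^*$, it tends to infinity and is at most $(\log x)/\lambda^*+C$ for large $x$. The claims follow because $-\Theta'/\Theta=\lambda_-(\Theta)$ increases to $\lambda$.
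\end{proof}

\subsection{Harnack inequality and fluxes}
Let $\nu>0$, and let $c$ be a bounded function on $\R\times\T$. We call a continuous function $H$ on $\R\times\T$ a \emph{solution with potential $c$} if
\begin{equation}\label{profile}
\tfrac12H_{xx}+\n\cdot\nabla H_x+\tfrac12\Delta H+\nu H_x+cH=0
\end{equation}
in the sense of distributions, where $\nabla$ and $\Delta$ act on $y$. Equivalently, $v(t,y)=H(y\cdot\n-\nu t,y)$ solves $v_t=\frac12\Delta v+cv$. A profile $U$ is a solution with potential $q(y,U)$. We write
\[
S(x)=\langle U(x,\cdot)\rangle
\]
for its mean height. The use of the Harnack inequality for pulsating waves follows \cite{H08}. For the parabolic estimates see \cite{Lie}.

\begin{lemma}\label{l:harnack}
$\mathrm{(i)}$ A nonnegative solution of \eqref{profile} satisfies $H(x,y)\le CH(x',y')$ whenever $|x-x'|\le1$. Here $C$ depends only on $d,\n,\nu$ and $\|c\|_\infty$.

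$\mathrm{(ii)}$ A profile $U$ is positive and $C^1$, with $U\asymp S$ and $|U_x|+|\nabla U|\le CS$. The family $\{U(x+\cdot,\cdot)/S(x):x\in\R\}$ is relatively compact in $C^1_{\rm loc}(\R\times\T)$.
\end{lemma}

\begin{proof}
(i) Take $y,y'\in[0,1]^d$, and fix $k\in\Z^d$ with $k\cdot\n\ge\nu+1+\sqrt d$. Then $H(x,y)=v(t,y)$ and $H(x',y')=v(t',y'+k)$ for times with $1\le t'-t\le C$. The parabolic Harnack inequality applies.

(ii) Positivity and $U\asymp S$ follow from (i). By (i) and the interior $L^{\mathsf p}$ estimate, the $W^{1,2}_{\mathsf p}$ norm of $\mathbf w$ on a cylinder of fixed size is at most $C$ times its value at the centre. The time difference quotients of $\mathbf w$ solve linear equations with uniformly bounded potentials, because $sq(y,s)$ is Lipschitz in $s$. A second application of the interior estimate gives the same bound for the $W^{1,2}_{\mathsf p}$ norm of $\mathbf w_t$. As $\mathsf p>d+2$, this controls H\"older norms of $\mathbf w$, $\nabla\mathbf w$ and $\mathbf w_t$.
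\end{proof}

For a $C^1$ solution $H$ with continuous potential $c$, define the \emph{flux}
\[
J_H(x;\mu,s)=\Big\langle\Big(\tfrac12H_x+\n\cdot\nabla H+\big(\nu-\tfrac\mu2\big)H\Big)(x,\cdot)\;\varphi(\cdot,\mu,s)\Big\rangle .
\]
Testing \eqref{profile} against $\varphi$ and integrating by parts in $y$ gives
\[
\partial_xJ_H+\mu J_H=-\Big\langle H\Big(\tfrac12\Delta\varphi+\mu\,\n\cdot\nabla\varphi+\big(\tfrac12\mu^2+c-\nu\mu\big)\varphi\Big)\Big\rangle .
\]
By the equation for $\varphi$, this is
\begin{equation}\label{flux}
\partial_xJ_H+\mu J_H=\big(\nu\mu-\gamma(\mu,s)\big)\langle H\varphi\rangle+\big\langle(q(\cdot,s)-c)H\varphi\big\rangle .
\end{equation}
If $\nu\ge\nu^*$, the functions $H_\pm=e^{-\lambda_\pm(0)x}\psi(y,\lambda_\pm(0),0)$ are solutions with potential $q(y,0)$. Their fluxes are multiples of $e^{-\lambda_\pm(0)x}$, so \eqref{flux} and \eqref{factor} give
\begin{equation}\label{fluxexp}
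J_{H_\pm}(x;\mu,0)=(\lambda_\mp(0)-\mu)\,D(\mu,0)\,\langle H_\pm(x,\cdot)\varphi(\cdot,\mu,0)\rangle .
\end{equation}

\begin{lemma}\label{l:shape}
Let $U$ be the profile of a wave with speed $\nu>0$. Then $\nu\ge\nu^*$, and the function $e^{\lambda_+(0)x}J_U(x;\lambda_+(0),0)$ is positive and increasing. As $x\to\infty$, $U(x+\cdot,\cdot)/S(x)\to H_-$ in $C^1_{\rm loc}$. In particular
\begin{equation}\label{shape}
S'/S\to-\lambda,\qquad U(x,\cdot)/S(x)\to\psi_0\quad\text{uniformly}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of nonnegative solutions $H$ with potential $q(y,0)$ and $\langle H(0,\cdot)\rangle=1$. It contains every limit point of $U(x+\cdot,\cdot)/S(x)$ as $x\to\infty$, so it is not empty. It is convex, and it is compact for locally uniform convergence by Lemma \ref{l:harnack}(i) and interior estimates.

We describe $\mathcal K$ by the usual extreme point argument (cf.\ \cite{LP}). Let $H$ be extreme and $h\in\R$. The solution $H(\cdot+h,\cdot)$ is bounded by a multiple of $H$, so it is proportional to $H$. Thus $H=e^{-\mu x}H(0,y)$ for some $\mu$, and $H(0,\cdot)$ is a positive eigenfunction of $\mathcal L_{\mu,0}$ with eigenvalue $\nu\mu$. Therefore $\gamma(\mu,0)=\nu\mu$, which forces $\nu\ge\nu^*$. By the Krein--Milman theorem, $\mathcal K$ is the segment with endpoints $H_-$ and $H_+$.

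Take $\mu=\lambda_+(0)$. By \eqref{flux},
\[
\big(e^{\mu x}J_U(x;\mu,0)\big)'=e^{\mu x}\big\langle(q(\cdot,0)-q(\cdot,U))U\varphi\big\rangle>0 .
\]
Since $J_U$ is bounded, $e^{\mu x}J_U\to0$ as $x\to-\infty$. This proves the positivity. Every limit point $H$ therefore has $J_H(0;\mu,0)\ge0$. If $\nu>\nu^*$, then \eqref{fluxexp} gives $J_{H_-}(0;\mu,0)=0>J_{H_+}(0;\mu,0)$, so $H=H_-$. If $\nu=\nu^*$, then $\mathcal K=\{H_-\}$.
\end{proof}

Lemma \ref{l:shape} determines $U$ up to a slowly varying factor. To find this factor we freeze the potential at height $S(x)$. Fix $C_0>1$ with $S/C_0\le U\le C_0S$; we will be free to enlarge $C_0$ later. For large $x$ put
\[
j(x,\mu)=J_U(x;\mu,S(x)),\qquad\omega=\eps(C_0S)-\eps(S/C_0)+|(\eps(S))'| .
\]
For every bounded increasing $C^1$ function $f$ on $(0,1]$,
\begin{equation}\label{tele}
f(C_0S)-f(S/C_0)\quad\text{and}\quad(f(S))'\quad\text{are integrable}.
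\end{equation}
Indeed, $S$ is eventually decreasing by \eqref{shape}. After the substitution $\sigma=-\log S$, for which $\mathrm dx\asymp\mathrm d\sigma$, the integral of the first function telescopes. In particular $\omega$ is integrable, with no moment condition.

\begin{lemma}\label{l:frozen}
For large $x$, uniformly in $\mu\in[0,2\nu]$, we have $|j_\mu|+|j_{\mu\mu}|\le CS$ and
\begin{equation}\label{frozen}
j_x+\mu j=\big(\nu\mu-\gamma(\mu,S)\big)\langle U\varphi(\cdot,\mu,S)\rangle+\mathcal E,\qquad|\mathcal E|+|\mathcal E_\mu|\le C\omega S .
\end{equation}
As $x\to\infty$,
\begin{equation}\label{jlim}
\frac{j(x,\mu)}{S(x)}\to(\lambda_+(0)-\mu)\,D(\mu,0)\,\langle\psi_0\varphi(\cdot,\mu,0)\rangle\quad\text{in }C^1[0,2\nu].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux} and the chain rule,
\[
\mathcal E=\big\langle(q(\cdot,S)-q(\cdot,U))U\varphi\big\rangle+S'\,\partial_sJ_U(x;\mu,S).
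\]
By monotonicity, $|q(y,S)-q(y,U)|\le q(y,S/C_0)-q(y,C_0S)$. The integral of the right side over $\T$ is $\eps(C_0S)-\eps(S/C_0)$. The bounds now follow from Lemmas \ref{l:eigen} and \ref{l:harnack}(ii). The limit follows from Lemma \ref{l:shape} and \eqref{fluxexp}.
\end{proof}

\section{Proof of Theorem \ref{t:super}}

\begin{proof}[Proof of Theorem \ref{t:super}]
Put $K(x)=j(x,\lambda_-(S(x)))$. Since $\lambda<\lambda_+(0)$, \eqref{jlim} shows that $K/S$ tends to a positive constant. Enlarge $C_0$ so that $S/C_0\le K\le C_0S$ for large $x$.

The first term on the right of \eqref{frozen} vanishes at $\mu=\lambda_-(S)$. By Lemma \ref{l:roots}, $|\lambda_-'|\le C\eps'$, so both $(\lambda_-(S))'$ and $\lambda_-(S)-\lambda_-(K)$ are $O(\omega)$. Hence
\[
K'/K=-\lambda_-(K)+O(\omega),\qquad\text{that is,}\qquad\big(\Theta^{-1}(K)\big)'=1+O(\omega).
\]
As $\omega$ is integrable, $K(x)=\Theta(x+b+o(1))\sim e^{-\lambda b}\Theta(x)$ for some $b\in\R$. Together with \eqref{shape}, this gives the equivalent of $U$.

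Finally, the logarithmic derivative of $e^{\lambda x}\Theta(x)$ is $\lambda-\lambda_-(\Theta)\asymp\eps(\Theta)$. It is integrable if and only if $\int_0^1\eps(s)s^{-1}\dd s<\infty$, and \eqref{moments} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:crit}}

At the minimal speed the flux used above is $o(S)$. We replace it by the divided difference of the fluxes at the two roots.

\begin{proof}[Proof of Theorem \ref{t:crit}]
The proof has five steps. The first four give the equivalent, and the last treats the moment condition. Throughout, $x$ is large and
\[
\eta=\sqrt{\eps(C_0S)}-\sqrt{\eps(S/C_0)}+\big|\big(\sqrt{\eps(S)}\big)'\big| .
\]
By \eqref{tele}, $\eta$ is integrable. By the definitions and Lemma \ref{l:roots},
\begin{equation}\label{eta}
\begin{gathered}
\omega\le2\eta\sqrt{\eps(C_0S)},\qquad|(\lambda_\pm(S))'|\le C\eta,\\
\ell(S)|(\lambda_\pm(S))'|+|(\theta(S))'|\le C\omega .
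\end{gathered}
\end{equation}

\textbf{Step 1.} We derive a perturbed Riccati equation. In this step $\lambda_\pm,\ell,\delta,\theta$ are evaluated at $S(x)$, and primes denote derivatives in $x$. Put
\[
J_\pm=j(x,\lambda_\pm),\qquad K=\frac{J_--J_+}{\ell},\qquad p=\frac{J_-}K-\lambda_++\lambda^* .
\]
By the mean value theorem and \eqref{jlim}, $K/S$ tends to a positive constant and $p\to0$. Enlarge $C_0$ so that $S/C_0\le K\le C_0S$. The bound on $j_{\mu\mu}$ gives $j_\mu(x,\lambda_\pm)=-K+O(\ell K)$. Hence, by \eqref{frozen},
\begin{equation}\label{Jpm}
J_\pm'=-\lambda_\pm J_\pm-\lambda_\pm'K+O(\ell|\lambda_\pm'|K)+\mathcal E(x,\lambda_\pm).
\end{equation}
We subtract these two equations. The bound on $\mathcal E_\mu$ gives $\mathcal E(x,\lambda_-)-\mathcal E(x,\lambda_+)=O(\ell\omega K)$. Also $\lambda_+J_+-\lambda_-J_-=\ell(J_--\lambda_+K)$. Using \eqref{eta}, we get
\[
(\ell K)'=\ell(J_--\lambda_+K)+\ell'K+O(\ell\eta K).
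\]
The terms $\ell'K$ cancel, and therefore
\begin{equation}\label{K}
K'/K=p-\lambda^*+O(\eta).
\end{equation}
Next, \eqref{Jpm} and \eqref{eta} give $J_-'=-\lambda_-J_--\lambda_-'K+O(\omega K)$. We have $J_-/K=p+\delta+\theta$ and $\lambda_-'+\lambda_+'=\theta'=O(\omega)$. Combining these with \eqref{K}, we obtain
\begin{equation}\label{p0}
p'=(p+\delta+\theta)\big(\delta-p+O(\eta)\big)+O(\omega).
\end{equation}

\textbf{Step 2.} We compare $K$ with $\Phi$ at equal heights. Put
\[
X=\Phi^{-1}(K),\qquad r=\rho(X),\qquad\bar\delta=\delta(K),\qquad a=r^2-\bar\delta^2 .
\]
By Lemma \ref{l:Phi}, $0<\bar\delta\le r\to0$, so $0\le a\le r^2$. By \eqref{K} and \eqref{ric},
\begin{equation}\label{X}
X'=\frac{\lambda^*-p+O(\eta)}{\lambda^*-r}=1+O(|p-r|+\eta),\qquad r'=-aX' .
\end{equation}
Our goal is to show that $p-r$ is integrable.

Since $p-r\to0$, we have $X'\ge\frac12-C\eta$, and so $a\le-2r'+C\eta$. Thus $a$ is integrable.

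Let $X_1=\Phi^{-1}(C_0^2K)$. Then $0\le X-X_1\le C$. Since $(\log\rho)'\ge-\lambda^*$,
\[
\sqrt{\eps(C_0S)}\le C\delta(C_0^2K)\le C\rho(X_1)\le Cr .
\]
Consequently $\omega\le C\eta r$ and $\delta(S)+|\theta(S)|\le Cr$.

The main term in \eqref{p0} is $\delta^2-p^2+\theta\delta-\theta p$. By Lemma \ref{l:roots}, the $s$-derivatives of $\delta^2$, $\theta\delta$ and $\theta$ are $O(\eps')$. Evaluating them at $K$ instead of $S$ therefore costs $O(\omega)$. Since $|\theta(K)|\le C\bar\delta^2$, we arrive at
\begin{equation}\label{p}
p'=\bar\delta^2-p^2+R,\qquad|R|\le C\bar\delta^2|\bar\delta-p|+C\eta(|p|+r).
\end{equation}

\textbf{Step 3.} We claim that
\begin{equation}\label{sign}
p\ge|p|-C\bar\delta^2-C\eta,\qquad\int^\infty|p|\dd x=\infty .
\end{equation}
Let $J^0=J_U(x;\lambda^*,0)$. By Lemma \ref{l:eigen}, $J^0=j(x,\lambda^*)+O(\eps(S)K)$. By Taylor's formula, $j(x,\lambda^*)=J_--\delta(S)K+O(\ell(S)^2K)$. Hence
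\[
J^0/K=p+O(\eps(S)).
\]
Lemma \ref{l:shape} gives $J^0>0$. Also $\eps(S)\le\eps(K)+\omega\le C\bar\delta^2+C\eta$. This proves the first claim.

By the same lemma, $e^{\lambda^*x}J^0$ is increasing, while $J^0/K\to0$. So $e^{\lambda^*x}K\to\infty$, and the second claim follows from \eqref{K}.

\textbf{Step 4.} Put $z=p/r-1$, so that $\bar\delta^2-p^2=-a-r^2z(2+z)$. From \eqref{X} and \eqref{p},
\[
z'=\frac{p'}r+(1+z)\frac arX'
=-z\Big(p+\frac{\bar\delta^2}r\Big)+\frac Rr+(1+z)\frac ar(X'-1).
\]
We have $|\bar\delta-p|\le r-\bar\delta+r|z|$ and $\bar\delta^2(r-\bar\delta)/r\le a$. Hence
\[
|R|/r\le C\big(a+\bar\delta^2|z|+\eta(1+|z|)\big).
\]
Also $|1+z|a/r\le|p|$, so the last term in $z'$ is at most $C|p|(r|z|+\eta)$ in absolute value. Using the first part of \eqref{sign} and then $r\to0$, we get for almost every large $x$
\begin{align*}
|z|'&\le-|z|\Big((1-Cr)|p|+\Big(\frac1r-C\Big)\bar\delta^2\Big)+C(a+\eta)(1+|z|)\\
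&\le-\tfrac12|p||z|+C(a+\eta)(1+|z|).
\end{align*}
Since $a+\eta$ is integrable, Gronwall's lemma shows that $z$ is bounded. The same inequality then shows that $|z|$ converges and that $|p||z|$ is integrable. By the second part of \eqref{sign}, the limit of $|z|$ is $0$. So eventually $r\le2p$, and $|p-r|=r|z|$ is integrable.

By \eqref{X}, $X(x)=x+b+o(1)$ for some $b\in\R$. Hence $K=\Phi(X)\sim e^{-\lambda^*b}\Phi(x)$. Together with \eqref{shape}, this gives the equivalent of $U$.

\textbf{Step 5.} The function $V=e^{\lambda^*x}\Phi$ is convex and increasing, so $V(x)/x\to V'(\infty)\in(0,\infty]$. We have $(\log V')'=\delta(\Phi)^2/\rho$. If $x\delta(\Phi)^2$ is integrable, then $V'(\infty)<\infty$ by \eqref{ric}. Conversely, if $V'(\infty)<\infty$, then $\rho\sim1/x$, and so $x\delta(\Phi)^2$ is integrable. By the substitution $s=\Phi(x)$ and $\delta^2\asymp\eps$, this integrability is equivalent to $\int_0^1\eps(s)|\log s|s^{-1}\dd s<\infty$. We conclude by \eqref{moments}.
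\end{proof}

\section{Proofs of Theorem \ref{t:closed} and Corollary \ref{c:ex}}

Formula \eqref{closed} is a nonlinear version of the Liouville--Green approximation \cite[Chapter 6]{Olver} for $V''=\delta(\Phi)^2V$. The term $1/(4t^2)$ in $\kappa$ is Langer's correction \cite{Langer}.

\begin{proof}[Proof of Theorem \ref{t:closed}]
\textbf{Step 1.} We compute the remainder in \eqref{closed}. Regard $x=\Phi^{-1}(e^{-\lambda^*t})$, $\rho=\rho(x)$ and $\delta=\delta(e^{-\lambda^*t})$ as functions of $t$, and denote $t$-derivatives by dots. Then
\[
\dot x=\frac{\lambda^*}{\lambda^*-\rho},\qquad\dot\rho=\delta^2-\rho^2+\frac{\rho\dot\rho}{\lambda^*},
\]
and $\dot\rho$ is integrable. Since $x\sim t$, \eqref{ric} gives $t\rho\ge\frac34$ for large $t$. So we may define
\[
Y=\log\big(t\rho-\tfrac12\big)\ge-\log4,\qquad v=Y-\log(t\kappa),
\]
and $e^Y\ge t\rho/3$. From $t^2\kappa^2-e^{2Y}=t\rho+t^2(\delta^2-\rho^2)$ we get $\dot Y=-2\kappa\sinh v+O(|\dot\rho|)$. The variable $\tau=\int_{t_0}^t\kappa$ tends to infinity, since $\kappa\ge1/(2t)$. With primes denoting $\tau$-derivatives,
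\begin{equation}\label{Y}
Y=v+\Lambda,\qquad Y'=-2\sinh v+\zeta,\qquad\zeta\in L^1(\mathrm d\tau).
\end{equation}
Here and below, $L^1$ and $L^2$ refer to a neighbourhood of $+\infty$.

Formula \eqref{closed} says that
\[
\mathcal R=\lambda^*\Big(x-\int_{t_0}^t\frac{\lambda^*\dd t'}{\lambda^*-\kappa(t')}\Big)+\frac12\log\kappa
\]
converges. We have $\dot{\mathcal R}=\rho-\kappa+\dot\kappa/(2\kappa)+O(|\rho^2-\kappa^2|)$. The error is integrable, because $|\rho^2-\kappa^2|\le|\dot\rho|+1/(4t^2)$. Moreover
\[
\rho-\kappa=\frac1{2t}+\kappa\sinh v+\kappa(\cosh v-1).
\]
Using \eqref{Y} to eliminate $\sinh v$, we obtain
\begin{equation}\label{rem}
\mathcal R=-\frac v2+\int^\tau(\cosh v-1)\dd\tau'+\text{a convergent function}.
\end{equation}

\textbf{Step 2.} Suppose that \eqref{R} holds. Put $\bar\Lambda(\tau)=\int_0^1\Lambda(\tau+h)\dd h$ and $f=\Lambda-\bar\Lambda$. Then $f\in L^2$ by Jensen's inequality. Also $\bar\Lambda'=\Lambda(\tau+1)-\Lambda(\tau)\in L^2$, as one sees by inserting $\Lambda(\tau+h)$ and averaging over $h$.

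Since $\kappa$ is decreasing, $\Lambda'\le1/(t\kappa)\le2$. Hence $f(\tau+h)-f(\tau)\le2h+C\sqrt h$ for $h>0$. If $|f(\tau)|\ge c>0$, it follows that $|f|\ge c/2$ on an interval adjacent to $\tau$ whose length depends only on $c$. As $f\in L^2$, this forces $f\to0$.

Let $z=v+f=Y-\bar\Lambda$. Distinguishing $|v|\ge4|f|$ from $|v|<4|f|$, we see that $2|f\sinh v|\le\frac12v\sinh v+Cf^2$. Also $|v\bar\Lambda'|\le\frac12v\sinh v+\frac12(\bar\Lambda')^2$. So \eqref{Y} gives
\[
zz'\le-v\sinh v+C\big(f^2+(\bar\Lambda')^2\big)+|\zeta|(1+z^2).
\]
By Gronwall's lemma $z$ is bounded. Then $z^2$ converges and $v\sinh v\in L^1$. Thus $z\in L^2$, so $z\to0$ and $v\to0$. Since $0\le\cosh v-1\le v\sinh v$, \eqref{rem} shows that $\mathcal R$ converges.

\textbf{Step 3.} Conversely, suppose that $\mathcal R$ converges. If $\cosh v-1\notin L^1$, then $v\to+\infty$ by \eqref{rem}. This gives $Y\to-\infty$ by \eqref{Y}, contradicting $Y\ge-\log4$. So $\cosh v-1\in L^1$, and $v$ is bounded by \eqref{rem}. Hence $v$ and $\sinh v$ belong to $L^2$. By \eqref{Y},
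\[
\Lambda(\tau+h)-\Lambda(\tau)=v(\tau)-v(\tau+h)+\int_\tau^{\tau+h}(\zeta-2\sinh v).
\]
The function $\tau\mapsto\int_\tau^{\tau+1}|\zeta|$ is bounded and integrable. So the right side is bounded in $L^2$, uniformly in $h\in[0,1]$, which gives \eqref{R}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
Here $q(y,s)=\mathbf g(y)(m-A(s))$, where
\[
A(s)=\mathbf E\sum_{k=1}^L\big(1-(1-s)^k\big).
\]
The sum lies between $0$ and $L^2s$, and also between $L-1/s$ and $L$. Hence
\begin{equation}\label{A}
|A(s)-\mathbf E(L;L>1/s)|\le\mathbf E\big(L\min\{Ls,(Ls)^{-1}\}\big).
\end{equation}
The hypothesis gives $\mathbf E(L;e^i<L\le e^{i+1})=O(i^{-\alpha-1})$. Summing over $i$, we see that the right side of \eqref{A} is $O(|\log s|^{-\alpha-1})$. Thus
\begin{equation}\label{Aexp}
A(e^{-\lambda t})=a(\lambda t)^{-\alpha}\big(1+O(1/t)\big).
\end{equation}
The cases $M=1$ and $M(x)=x$ now follow from Theorems \ref{t:super} and \ref{t:crit} and \eqref{moments}.

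The eigenvalue $\gamma$ is an analytic function of $(\mu,A)$. By \eqref{gammader}, its $A$-derivative at $(\lambda,0)$ is $-\bar g$. If $\nu>\nu^*$, the implicit function theorem shows that $\lambda-\lambda_-$ is analytic in $A$, with leading term $\bar gA/(\nu-\gamma_\mu(\lambda,0))$. If $\nu=\nu^*$, we solve \eqref{disp} for $A$ instead. This shows that $\delta=f(\sqrt A)$, where $f$ is analytic, $f(0)=0$ and $f'(0)=(2\bar g/\gamma_{\mu\mu}(\lambda^*,0))^{1/2}$.

Let $\nu=\nu^*$. Condition \eqref{R} holds whenever $\Lambda$ is the sum of a function in $L^2(\mathrm d\tau)$ and a function with derivative in $L^2(\mathrm d\tau)$.

If $\alpha=2$, then $t\kappa=\sqrt{1/4+B}+O(1/t)$ and $\mathrm d\tau\asymp\mathrm dt/t$. So \eqref{R} holds, and \eqref{closed} reads
\[
\lambda^*x=\lambda^*t+\big(\tfrac12+\sqrt{1/4+B}\big)\log t+\text{const}+o(1).
\]
This is the assertion for $\alpha=2$.

If $\alpha<2$, put $\kappa_0=f(\sqrt a\,(\lambda^*t)^{-\alpha/2})$. Then $\kappa=\kappa_0(1+O(t^{-1}+t^{\alpha-2}))$ and $\mathrm d\tau\asymp t^{-\alpha/2}\mathrm dt$. So $\log(\kappa/\kappa_0)\in L^2(\mathrm d\tau)$ and $\kappa-\kappa_0\in L^1(\mathrm dt)$. The $\tau$-derivative of $\log(t\kappa_0)$ is $O(t^{\alpha/2-1})$, which is also in $L^2(\mathrm d\tau)$. Thus \eqref{R} holds.

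It remains to expand \eqref{Theta} in case (i) and \eqref{closed} in case (ii). Let $x$ be the point where $\Theta$, respectively $\Phi$, equals $e^{-\lambda t}$. Then
\[
\lambda x=\lambda t+\sum_{1\le k\le1/\varsigma}b_kt^{[1-k\varsigma]}+b_0\log t+\text{const}+o(1),
\]
where $(\varsigma,b_0)=(\alpha,0)$ in case (i), $(\varsigma,b_0)=(\alpha/2,\alpha/4)$ in case (ii), and $b_1$ is the stated value of $c_1$. We have $\log t=\log x+o(1)$. Move the logarithms, the constant and the $o(1)$ term to the left, and call the result $\lambda\hat x$. Then $\hat x=t(1+P(t^{-\varsigma}))$ for a polynomial $P$ with $P(0)=0$. By the analytic inverse function theorem, $t=\hat x(1+\sum_{k\ge1}d_k\hat x^{-k\varsigma})$. Since $\hat x-x=O(\log x)$, we have $\hat x^{1-k\varsigma}=x^{1-k\varsigma}+o(1)$ for $k\ge1$. Substituting into $e^{-\lambda t}$ gives the result.
\end{proof}

\begin{remark}\label{r:lac}
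Formula \eqref{closed} does not hold for every law. Let $n_i=\lceil\exp(2^i)\rceil$ and $\mathbf P(L=n_i)=2^{-i}/n_i$ for $i\ge1$, with the remaining mass at $0$. By \eqref{A},
\[
A(\exp(-2^i+i))\sim2^{1-i},\qquad A(\exp(-2^i-i))\sim2^{-i}.
\]
Recall that $\delta^2/A$ has a positive limit. Between these two heights $\Lambda$ therefore drops by $\frac12\log2+o(1)$, while $\tau$ increases by $O(i2^{-i/2})$. But Step 2 of the proof of Theorem \ref{t:closed} shows that \eqref{R} forces $\Lambda(\tau+h)-\Lambda(\tau)\to0$ uniformly in $h\in[0,1]$. So \eqref{closed} fails for this law, although Theorem \ref{t:crit} applies to it.
\end{remark}

\section{Proof of Theorem \ref{t:uniq}}

Lemma \ref{l:shape} excludes the speeds $\nu<\nu^*$. From now on $\nu\ge\nu^*$.

\subsection{Existence}
For regular reaction terms existence is classical \cite{BeH,Wein}. We include the standard sub- and supersolution argument in a form that needs only \eqref{H}.

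For $n\ge2$, replace $q$ by $q_n(y,s)=q(y,s\vee\frac1n)$. Put
\begin{gather*}
H_\pm^n=e^{-\lambda_\pm(1/n)x}\,\psi\big(y,\lambda_\pm(1/n),1/n\big),\\
\overline U=\min\{1,H_-^n\},\qquad\underline U=\max\{0,H_-^n-C_nH_+^n\}.
\end{gather*}
Since $0<\lambda_-(1/n)<\lambda_+(1/n)$, we can choose $C_n$ so that $\underline U\le1/n$, and $\underline U\not\equiv0$. The corresponding functions $\underline{\mathbf w}\le\overline{\mathbf w}$ of $(t,y)$ are a subsolution and a supersolution of the modified equation \eqref{KPPw}.

Let $\mathbf w^T$ be the solution started at time $-T$ from $\overline{\mathbf w}(-T,\cdot)$. By comparison, it lies between $\underline{\mathbf w}$ and $\overline{\mathbf w}$ and is nonincreasing in $T$. Moreover, for $k\in\Z^d$ and $h>0$,
\[
\mathbf w^T(t+k\cdot\n/\nu,y+k)=\mathbf w^{T+k\cdot\n/\nu}(t,y),\qquad\mathbf w^T(t+h,y)\ge\mathbf w^{T+h}(t,y).
\]
The limit as $T\to\infty$ is thus an entire solution. Its profile $U_n$ is periodic in $y$, nonincreasing in $x$, and lies between $\underline U$ and $\overline U$.

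The limits $U_n(\pm\infty,\cdot)$ are periodic stationary solutions. They are superharmonic on $\T$, hence constant, and the only constant solutions are $0$ and $1$. So $U_n(-\infty,\cdot)=1$ and $U_n(+\infty,\cdot)=0$. Translate $U_n$ so that $\langle U_n(0,\cdot)\rangle=\frac12$. By parabolic estimates, a subsequence converges locally uniformly to a nonincreasing solution $U$ with potential $q(y,U)$ and $\langle U(0,\cdot)\rangle=\frac12$. Its limits are $1$ and $0$ by the same argument, and they are uniform by Dini's theorem.

\subsection{Uniqueness}
By Theorems \ref{t:super} and \ref{t:crit} and Lemma \ref{l:Phi}, every profile satisfies
\begin{equation}\label{all}
U(x,y)\sim\beta\Phi(x)\psi_0(y)
\end{equation}
for some $\beta>0$. A time-shift by $h$ multiplies $\beta$ by $e^{\lambda\nu h}$. Given two waves, we may therefore assume that $U_1/U_2\to1$ uniformly as $x\to\pm\infty$.

Suppose that $c=\sup U_1/U_2>1$. This supremum is attained, so $\mathbf v=c\mathbf w_2-\mathbf w_1\ge0$ vanishes at some point $(t_1,y_1)$. The open set $\{\mathbf w_1>\mathbf w_2\}$ contains all zeros of $\mathbf v$, and on this set
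\[
\mathbf v_t-\tfrac12\Delta\mathbf v=q(y,\mathbf w_2)\mathbf v+\big(q(y,\mathbf w_2)-q(y,\mathbf w_1)\big)\mathbf w_1\ge0 .
\]
By the strong maximum principle, the zero set of $\mathbf v(t_1,\cdot)$ is open as well as closed. So $\mathbf w_1(t_1,\cdot)=c\mathbf w_2(t_1,\cdot)$, which contradicts $U_1/U_2\to1$. Hence $U_1\le U_2$, and by symmetry $U_1=U_2$.

\subsection{The probabilistic representation}
We use the multiplicative martingale of the wave, as in \cite{BK,Ky,RSYb}. Put $\xi_v(t)=X_v(t)\cdot\n+\nu t$ and $\xi_*(t)=\min_{v\in N_t}\xi_v(t)$.

We first check that $\xi_*(t)\to\infty$ almost surely. Since $\gamma(\lambda,0)=\lambda\nu$, the sum $\sum_{v\in N_t}e^{-\lambda\xi_v(t)}\psi_0(X_v(t))$ is a nonnegative martingale. So $\inf_t\xi_*(t)>-\infty$ almost surely. Fix integers $k,k'$. At a stopping time $T$ with $\xi_*(T)\le k$, the conditional probability that $\xi_*(T+1)<-k'$ is bounded below by a positive constant, as one sees by following one line of descent. By the conditional Borel--Cantelli lemma, $\inf_t\xi_*(t)<-k'$ almost surely on $\{\liminf_t\xi_*(t)<k\}$. As $k'$ is arbitrary, this event is null, and the claim follows.

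Let $\mathbf u$ be a wave, with $\beta$ as in \eqref{all}, and let $T\in\R$. By McKean's representation, $\prod_{v\in N_t}\mathbf u(T-t,X_v(t))$ is a bounded martingale with $\P_y$-mean $\mathbf u(T,y)$. Since $\xi_*(t)\to\infty$, \eqref{all} gives, almost surely,
\begin{align*}
-\log\prod_{v\in N_t}\mathbf u(T-t,X_v(t))
&=-\sum_{v\in N_t}\log\big(1-U(\xi_v(t)-\nu T,X_v(t))\big)\\
&\sim\beta e^{\lambda\nu T}\sum_{v\in N_t}\Phi(\xi_v(t))\psi_0(X_v(t)).
\end{align*}
Hence $Z$ exists in $[0,\infty]$, and $\mathbf u(T,y)=\E_y\exp\{-\beta e^{\lambda\nu T}Z\}$. Letting $T\to-\infty$ shows that $Z<\infty$ almost surely, and letting $T\to+\infty$ shows that $Z>0$ almost surely. Every $\beta>0$ is obtained by a time-shift. This proves Theorem \ref{t:uniq}. \qed

\end{document}
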